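# Neutrino-nucleus DIS data and the statistical error of their normalization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paukkunen and Salgado reconciled the NuTeV cross-sections with nuclear PDFs by dividing out the normalization of every beam-energy bin. The fluctuations that motivated this step have remained unexplained. We identify a source of such fluctuations. NuTeV obtained the flux in each energy bin by counting events with low hadronic energy. The error of this count is common to all points of the bin, a correlation that the published covariance matrix does not contain. We derive the missing term and the corrected $\chi^2$ in closed form. In the Gaussian limit, the resulting Hessian reweighting is correctly calibrated and has the smallest possible PDF errors, which improves on both treatments now in use. The size of the omitted term does not depend on the exposure or on the beam spectrum. For ideal acceptance, we estimate that it multiplies the statistical variance of the normalization by up to 13 and adds about 100 units to the $\chi^2$ of a correct theory. We have not refitted the data.

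## 1. Introduction

Charged-current neutrino-nucleus deep inelastic scattering (DIS) weighs the quark flavours differently from charged-lepton DIS. It therefore tests whether nuclear parton distribution functions (PDFs) are universal. The test needs the neutrino flux, which in a wide-band beam is usually inferred from the events themselves. In the low-$\nu$ method [1] one has, schematically,

$$
\frac{d^2\sigma}{dx\,dy}\;\propto\;\frac{\text{events in the cell }(x,y,E)}{\text{events at energy }E\text{ with }\nu<\nu_0},
$$

where $\nu=yE$ is the energy transfer. The denominator contains only a fraction of order $\nu_0/E$ of the events. At high energy, the normalization is thus measured with far fewer events than the points it normalizes.

The NuTeV data [2], obtained in this way, were reported to conflict with charged-lepton data [3]. Paukkunen and Salgado noticed unexplained changes between NuTeV energy bins [4]. They then showed that the conflict is relieved when each bin is divided by its integrated cross-section [5]. The EPPS fits apply this self-normalization to the CHORUS data, including correlated systematic errors [6]. Muzakka et al. instead used the published NuTeV correlations with one fitted normalization per data set, and still found tension, notably at $x<0.1$ [7]. The recent nCTEQ26 fit leaves out the inclusive NuTeV data [8].

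The two current treatments thus either discard the normalization of each energy bin or trust the published covariance for it. Here, we derive the weight that this normalization should have.

The ingredients are standard. Common normalization errors are discussed in [9], and the statistical error of the flux is familiar from low-$\nu$ measurements of total cross-sections [10]. Letting energy bins float within their counting errors has been done for elementary-target data [11]. To our knowledge, the omission of this correlation from the NuTeV covariance, and its consequences for PDF fits, have not been pointed out.

## 2. Experimental Input And The Counting Model

We use the following facts from Sec. III of Ref. [2].

- The cross-section sample has $\nu>10$ GeV and a muon energy above 15 GeV.
- The flux sample has $\nu<\nu_0=20$ GeV. The cross-sections in an energy bin are divided by the flux in that bin.
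- The covariance matrix is a diagonal statistical matrix plus seven fully correlated systematic errors. These are two energy scales, two resolutions, the charm mass, the flux parameter $B/A$ and the cross-section model. An overall 2.1% normalization error may be added.

None of the correlated terms is the counting error of the flux. There are 17 energy bins for each beam, so the table has $K=34$ blocks, which we label by $E$. After the usual cuts, $N_{\rm pts}=2136$ points remain [5].

Consider one block. Let $N_\alpha$ be the count in the fitted cell $\alpha=(x,y)$ and $M$ the count in the flux sample, with means $n_\alpha$ and $m$. The two samples may overlap. Let $f_\alpha\in[0,1]$ be the expected fraction of the events in cell $\alpha$ that also belong to the flux sample. We define

$$
n=\sum_\alpha n_\alpha,\qquad o=\sum_\alpha n_\alpha f_\alpha<m,\qquad \bar f=\frac on .
$$

Our assumptions are:

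1. Counts in disjoint event classes are independent Poisson variables.
2. The flux in each block is proportional to its own $M$. Reference [2] describes no smoothing across energies, and we neglect migration between energy bins.
3. Errors in the acceptance and flux corrections are described by the published systematic parameters.

If $t_\alpha$ is the true cross-section, then, apart from the systematic shifts,

$$
\sigma^{\rm exp}_\alpha=t_\alpha\,\frac{N_\alpha/n_\alpha}{M/m}. \tag{1}
$$

The final rescaling of the flux to the world-average cross-section is common to all energies. We absorb it into the overall normalization parameter. As is usual in $\chi^2$ fits, we work in the Gaussian limit of large counts.

## 3. The Normalization Procedure And Its Completion

Let $e_\alpha=\sigma_\alpha^{\rm exp}/t_\alpha-1$ be the relative residual, and let $\bar e=\sum_\alpha n_\alpha e_\alpha/n$ be its weighted mean in the block. We also define

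$$
r=\frac{n-2o}{m},\qquad
\Delta=1+r-\frac{n}{m^2}\sum_\alpha n_\alpha(f_\alpha-\bar f)^2 . \tag{2}
$$

**Result 1.** *Different blocks are statistically independent. Within a block, the statistical covariance is*

$$
C_{\alpha\beta}=\frac{\delta_{\alpha\beta}}{n_\alpha}+\frac{1-f_\alpha-f_\beta}{m}. \tag{3}
$$

*Moreover, $\Delta>0$, ${\rm Var}(\bar e)=(1+r)/n$, and*

$$
e^TC^{-1}e=\sum_\alpha n_\alpha(e_\alpha-\bar e)^2
+\frac n\Delta\Big[\bar e+\frac1m\sum_\alpha n_\alpha(f_\alpha-\bar f)\,e_\alpha\Big]^2 . \tag{4}
$$

*Proof.* Different blocks contain different events, so they are independent. To leading order, Eq. (1) gives

$$
e_\alpha=\frac{N_\alpha-n_\alpha}{n_\alpha}-\frac{M-m}{m}.
$$

The Poisson variances are $n_\alpha$ and $m$, and the shared events give ${\rm Cov}(N_\alpha,M)=f_\alpha n_\alpha$. Equation (3) follows.

Now put

$$
z_\alpha=\sqrt{n_\alpha}\,e_\alpha,\qquad u_\alpha=\sqrt{n_\alpha/n},\qquad v_\alpha=\sqrt{n_\alpha}\,(f_\alpha-\bar f).
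$$

Then $|u|=1$, $u\cdot v=0$, and Eq. (3) becomes

$$
{\rm Cov}(z)=1+r\,uu^T-\frac{\sqrt n}{m}\,(uv^T+vu^T).
$$

In particular, $u\cdot z=\sqrt n\,\bar e$ has variance $1+r$. The projection $z_\perp=z-(u\cdot z)u$ has unit covariance on the subspace orthogonal to $u$, and ${\rm Cov}(u\cdot z,z_\perp)=-\sqrt n\,v/m$. Therefore

$$
\zeta=u\cdot z+\frac{\sqrt n}{m}\,v\cdot z
$$

is uncorrelated with $z_\perp$ and has variance $1+r-n|v|^2/m^2=\Delta$.

Since $f_\alpha^2\le f_\alpha$, we have $|v|^2\le o-o^2/n$, and hence

$$
\Delta\ge\Big(1-\frac om\Big)\Big(1+\frac{n-o}{m}\Big)>0 .
$$

The map $z\mapsto(z_\perp,\zeta)$ is invertible, so $e^TC^{-1}e=|z_\perp|^2+\zeta^2/\Delta$. This is Eq. (4). ∎

The first term of Eq. (4) is the correct statistical $\chi^2$ of the self-normalized data. To see this, note that dividing by an integrated cross-section replaces $e_\alpha$, to first order, by $e_\alpha-\sum_\beta b_\beta e_\beta$ with $\sum_\beta b_\beta=1$. For any bin weights $b_\beta$, this linear map annihilates exactly the constant vectors. It therefore carries the same information as $z_\perp$.

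For disjoint samples, the three treatments can be written as a single formula:

$$
\chi^2_E=\sum_\alpha n_\alpha(e_\alpha-\bar e)^2+\kappa\, n\,\bar e^{\,2},\qquad
\kappa=\begin{cases}
0 & \text{self-normalization,}\\
1 & \text{published covariance,}\\
m/(n+m) & \text{Eq. (4).}
\end{cases} \tag{5}
$$

Self-normalization thus corresponds to an empty flux sample, and the published covariance to an infinite one.

For a correct theory, the uncorrected statistics have the laws

$$
T_0\equiv\sum_E n_E\,\bar e_E^{\,2}=\sum_E(1+r_E)\,\xi_E^2,\qquad
\Big\langle\sum_{E,\alpha} n_\alpha e_\alpha^2\Big\rangle=N_{\rm pts}+\sum_E r_E , \tag{6}
$$

where the $\xi_E$ are independent unit Gaussians. The ratio $r_E$ involves only counts at a single energy, so the exposure and the beam spectrum cancel in it. Collecting more data would not reduce the mismatch.

Reference [2] does not say whether the flux error was added to the *diagonal* statistical errors. Equation (6) assumes that it was not. If it was, it must be subtracted when reading off $n_\alpha$, and the mean of the total uncorrected $\chi^2$ is then $N_{\rm pts}$. The off-diagonal part of Eq. (3) is missing in either case, and $\bar e$ still fluctuates more than the published matrix allows.

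## 4. The Reweighting Test

We now insert Eq. (4) into the Hessian reweighting of Refs. [5, 12]. Let $\theta$ collect the PDF eigenvector weights and the systematic parameters, including the overall normalization. Let $\Lambda>0$ be the precision matrix assigned to them before these data are used. With residuals measured from the central prediction, the model is

$$
e=G\theta+\varepsilon,\qquad \theta\sim\mathcal N(0,\Lambda^{-1}),\qquad \varepsilon\sim\mathcal N(0,C),
$$

with $\theta$ and $\varepsilon$ independent. The PDF columns of $G$ are $(t_\alpha[S_k^+]-t_\alpha[S_k^-])/2t_\alpha[S_0]$, where $S_0$ is the central set and $S_k^\pm$ are the error sets. The other columns are the relative systematic shifts. We minimize

$$
\chi^2(\theta)=(e-G\theta)^TC^{-1}(e-G\theta)+\theta^T\Lambda\,\theta . \tag{7}
$$

Let $\chi_s^2$ be the same function with only the first term of Eq. (4) kept. Write $G_\alpha$ for a row of $G$, regarded as a column vector, and $\bar G_E$ for its $n_\alpha$-weighted mean in a block. Define

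$$
V_s^{-1}=\Lambda+\sum_{E,\alpha}n_\alpha(G_\alpha-\bar G_E)(G_\alpha-\bar G_E)^T,
$$

$$
V^{-1}=V_s^{-1}+\sum_E\frac{n_E}{\Delta_E}\,g_Eg_E^T,\qquad
g_E=\bar G_E+\frac1{m_E}\sum_\alpha n_\alpha(f_\alpha-\bar f_E)\,G_\alpha . \tag{8}
$$

**Result 2.**

(a) *The minimizer $\hat\theta$ of Eq. (7) has mean-square error matrix $V$. Every other estimator, including the fit with the published covariance, has an error matrix $\ge V$.*

(b) *Every estimator based on self-normalized data has an error matrix $\ge V_s\ge V$. For an observable $c\cdot\theta$, the gain $c^T(V_s-V)c$ is strictly positive unless $g_E^TV_s\,c=0$ in every block.*

(c) *The quantities $\chi^2_{s,\min}$ and $T=\chi^2_{\min}-\chi^2_{s,\min}$ are independent. They follow $\chi^2$ distributions with $N_{\rm pts}-K$ and $K$ degrees of freedom, respectively.*

*Proof.* By Eq. (4), $\Lambda+G^TC^{-1}G=V^{-1}$. Completing the square in Eq. (7) gives

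$$
\chi^2(\theta)=(\theta-\hat\theta)^TV^{-1}(\theta-\hat\theta)+e^T\big(C+G\Lambda^{-1}G^T\big)^{-1}e . \tag{9}
$$

The joint density of $(e,\theta)$ is proportional to $\exp(-\chi^2/2)$. Given $e$, the vector $\theta$ therefore has mean $\hat\theta$ and covariance $V$. Any estimator $\tilde\theta(e)$ then has the error matrix $V+\langle(\tilde\theta-\hat\theta)(\tilde\theta-\hat\theta)^T\rangle$, which proves (a).

The same argument applied to the coordinates $z_\perp$ alone gives the bound $V_s$. Let $g$ be the matrix with columns $g_E$, and let $W={\rm diag}(\Delta_E/n_E)$. Inverting Eq. (8) gives

$$
V_s-V=V_s\,g\,(W+g^TV_s\,g)^{-1}g^TV_s .
$$

The middle factor is positive definite, which proves (b).

By Eq. (9), $\chi^2_{\min}$ is the squared length of the Gaussian vector $e$, measured with its own covariance. Likewise, $\chi^2_{s,\min}$ is the squared length of its $N_{\rm pts}-K$ shape coordinates. Orthonormalize the shape coordinates first and the remaining $K$ coordinates afterwards. The two quantities in (c) are then sums of squares of disjoint sets of independent unit Gaussians. ∎

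Part (c) turns the choice of procedure into a test. An acceptable $T$ means that the data ask for no further normalization freedom. A large $T$ signals a problem that flux statistics do not explain.

It was observed in Ref. [4] that refitting PDFs should not cure the fluctuations. We can make this quantitative. Keep only the cells with $\nu>\nu_0$, so that $f_\alpha=0$. For each beam and each fixed cell $c=(x,y)$, put $q_{cE}=n_{cE}/m_E$.

**Result 3.** *Suppose the fit uses the published covariance, and that at fixed beam and $(x,y)$ every column of $G$ is a polynomial of degree at most $d$ in $\ln E$. Then the flux fluctuations raise the mean minimum $\chi^2$ by at least*

$$
\sum_c\Big[\sum_E q_{cE}-\big(\text{sum of the $d+1$ largest }q_{cE}\big)\Big]. \tag{10}
$$

*They raise the mean penalty $\hat\theta^T\Lambda\hat\theta$ by at most $\frac14\sum_E n_E/m_E$.*

Since $Q^2\propto E$ at fixed $(x,y)$, this covers nuclear modifications with arbitrary $x$ dependence and smooth logarithmic $Q^2$ dependence, whether or not they are universal.

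*Proof.* Put $\tilde G={\rm diag}(\sqrt{n_\alpha})\,G$ and $H=\tilde G(\Lambda+\tilde G^T\tilde G)^{-1}\tilde G^T$. The minimum is $z^T(1-H)z$, and the penalty is $z^T(H-H^2)z$.

The flux adds to $z$ an independent term of zero mean. Its covariance is $X=\bigoplus_E(n_E/m_E)\,u_Eu_E^T\ge0$. The two means therefore rise by ${\rm tr}[(1-H)X]$ and ${\rm tr}[(H-H^2)X]$. The bound on the penalty follows from $H-H^2\le\frac14$.

Let $P=\bigoplus_cP_c$, where $P_c$ projects on the vectors $\sqrt{n_{cE}}\,p(\ln E)$ with $\deg p\le d$. The range of $H$ lies in that of $P$, and $0\le H\le1$, so $H\le P$. Restricted to one cell, $X$ is diagonal in $E$ with entries $q_{cE}$. Thus

$$
{\rm tr}[(1-H)X]\ge\sum_{c,E}\big[1-(P_c)_{EE}\big]\,q_{cE}.
$$

The numbers $(P_c)_{EE}$ lie in $[0,1]$ and sum to at most $d+1$, which gives Eq. (10). ∎

## 5. The Numerical Check

This section is an analytic estimate of $r_E$. Unlike Results 1–3, it needs a model of the event rates. We use the scaling parton model, in which

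$$
\frac{d\sigma}{d\nu}\propto1-2by+by^2,\qquad b=-\frac{B}{2A}.
$$

NuTeV measured $B/A=-0.34$ for neutrinos and $-1.68$ for antineutrinos [2], so $b=0.17$ and $0.84$. The rate below a given $\nu$ is proportional to

$$
I(\nu)=\nu-\frac{b\nu^2}{E}+\frac{b\nu^3}{3E^2}.
$$

The flux sample has weight $I(\nu_0)$. Because $I$ is concave, at most half of it lies above 10 GeV, so $o/m\le\frac12$.

The fitted sample extends to $\nu_1=E-15$ GeV. The cut $Q^2>4\ {\rm GeV}^2$ removes $x<2.13\ {\rm GeV}/\nu$. In the same units, the $x$ density is at most $F_2(x)/\int F_2\,dx$, for which we take the typical small-$x$ value 3. The cut then removes at most $6.4\ {\rm GeV}\times\ln(\nu_1/\nu_0)$ from the weight above $\nu_0$.

Let $a$ be the acceptance of the remaining events relative to that of the flux events. It includes the $W^2$ cut and any unpublished cells. Since $r=(n-o)/m-o/m$, the model gives

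$$
r_E\ge a\,h_E-\tfrac12,\qquad
h_E=\frac{I(\nu_1)-I(\nu_0)-6.4\ {\rm GeV}\,\ln(\nu_1/\nu_0)}{I(\nu_0)} . \tag{11}
$$

| $E$ (GeV) | 35 | 45 | 55 | 65 | 75 | 85 | 95 | 110 | 130 |
|---|---|---|---|---|---|---|---|---|---|
| $h_E$, $\nu$ | 0 | 0.32 | 0.68 | 1.06 | 1.45 | 1.85 | 2.25 | 2.87 | 3.70 |
| $h_E$, $\bar\nu$ | 0 | 0.05 | 0.17 | 0.31 | 0.47 | 0.64 | 0.82 | 1.10 | 1.48 |

| $E$ (GeV) | 150 | 170 | 190 | 215 | 245 | 275 | 305 | 340 | Sum |
|---|---|---|---|---|---|---|---|---|---|
| $h_E$, $\nu$ | 4.54 | 5.38 | 6.23 | 7.30 | 8.59 | 9.88 | 11.18 | 12.70 | 80.0 |
| $h_E$, $\bar\nu$ | 1.87 | 2.27 | 2.68 | 3.19 | 3.81 | 4.43 | 5.06 | 5.80 | 34.2 |

*Table 1: Equation (11) evaluated at the NuTeV bin centres.*

Table 1 gives $\sum_Er_E\gtrsim114a-17$. This is 97 for $a=1$ and 63 for $a=0.7$. For comparison, the 90% point of a $\chi^2$ distribution with 2136 degrees of freedom lies 84 above its mean. For $a=1$, the statistical error of the normalization in the highest neutrino bin is understated by a factor $\sqrt{13.2}\approx3.6$.

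With $1+r_E=h_E+\frac12$, Eq. (6) gives $T_0=131\pm42$, whereas the published covariance implies $34\pm8$. The nominal 99% limit on $T_0$ is 56.1. Markov's inequality applied to $e^{-T_0/10}$ yields

$$
P(T_0\le56.1)\le e^{5.61}\prod_E\Big[1+\frac{h_E+1/2}{5}\Big]^{-1/2}=e^{5.61-8.69}<0.05 .
$$

In this estimate, a nominal 1% test of the normalizations rejects the true theory more than 95% of the time. The statistic $T$ of Result 2 rejects it at the nominal rate.

In the model, $q_{cE}$ grows with $E$. For $d=2$, Eq. (10) is therefore at least $a\sum_{E\le245}h_E=65a$. More than half of the effect survives any refit of that class.

The predicted pattern resembles the one seen in Ref. [4]. There the variations were evident for neutrinos but not for antineutrinos, and the bins at 170 and 190 GeV were singled out. The mechanism does not explain the problems noted there at 35 and 45 GeV.

A flux taken from the total event rate has $o=n$, hence $r=-n/m<0$, and produces no excess fluctuation. We understand this to be how CHORUS and CDHSW fixed their fluxes. It would explain why self-normalization barely moved their neutrino data [5].

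The mechanism is not large enough to explain everything:

- In Ref. [5], self-normalization lowers $\chi^2/N_{\rm pts}$ from 0.90 to 0.77, or by about 280 units. Those values use uncorrelated total errors and are not directly comparable with $T_0$, but our estimate suggests that flux statistics supply half of the change or less.
- By Result 3, the mean effect on the penalty is at most about 30. The decreases found in Ref. [5] are 34 and 44.
- The neutrino-only fit of Ref. [7] has an excess of about 840 units for NuTeV, far above our estimate.
- The first term of Eq. (4) is unchanged, so a disagreement in the $x$ shape at fixed energy remains.

To apply Eq. (4), one reads $n_\alpha$ from the statistical errors and obtains $f_\alpha$ from the kinematics. The relative errors should be evaluated with a fixed theory prediction to avoid the known normalization bias [9]. The only new inputs are the 34 flux counts $m_E$. They can also be inferred from the statistical errors of the total cross-section, provided those include the flux. Indeed, Eq. (3) with $o=m$ gives a relative variance $1/m-1/n_{\rm tot}$ for that quantity. Equation (4) does not rely on linearization in the PDFs and can be used in a full global fit.

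## 6. Conclusion

The flux measurement of NuTeV correlates all cross-sections at a given energy, and the published covariance matrix omits this correlation. We have derived the corrected $\chi^2$, which contains no adjustable parameter. Self-normalization and the published covariance are its two opposite limits.

Within the counting model, the corrected test has the right distribution and gives the smallest attainable PDF errors. It also retains the normalization information that self-normalization discards. Our estimate shows that the omission can by itself produce highly significant bin-to-bin fluctuations that smooth PDFs cannot absorb.

We have not shown that the corrected NuTeV data agree with universal nuclear PDFs. That requires a refit, in which the statistic $T$ would show whether any normalization problem remains.

## References

[1] P. S. Auchincloss et al., Z. Phys. C 48 (1990) 411; A. Bodek, U. Sarica, D. Naples and L. Ren, arXiv:1201.3025.

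[2] M. Tzanov et al. (NuTeV), Phys. Rev. D 74 (2006) 012008, hep-ex/0509010.

[3] I. Schienbein et al., Phys. Rev. D 77 (2008) 054013; K. Kovařík et al., Phys. Rev. Lett. 106 (2011) 122301.

[4] H. Paukkunen and C. A. Salgado, JHEP 07 (2010) 032, arXiv:1004.3140.

[5] H. Paukkunen and C. A. Salgado, arXiv:1306.2432; Phys. Rev. Lett. 110 (2013) 212301, arXiv:1302.2001.

[6] K. J. Eskola, P. Paakkinen, H. Paukkunen and C. A. Salgado, arXiv:1612.05741 and arXiv:2112.12462.

[7] K. F. Muzakka et al., arXiv:2204.13157.

[8] nCTEQ Collaboration, *nCTEQ26 nuclear parton distribution functions*, arXiv:2610.13633.

[9] G. D'Agostini, Nucl. Instrum. Meth. A 346 (1994) 306; R. D. Ball et al. (NNPDF), JHEP 05 (2010) 075.

[10] P. Adamson et al. (MINOS), arXiv:0910.2201; J. Devan et al. (MINERvA), arXiv:1610.04746.

[11] *The Nucleon Axial Form Factor from Elementary Target Data*, arXiv:2512.14097.

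[12] H. Paukkunen and P. Zurita, JHEP 12 (2014) 100.
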